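\documentclass[a4paper,12pt]{article}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\HS}{\mathbb{R}^3_-}
\newcommand{\CHS}{\overline{\mathbb{R}^3_-}}
\newcommand{\p}{\partial}
\newcommand{\ov}[1]{\overline{#1}}
\newcommand{\weak}{\rightharpoonup}
\renewcommand\Im{\operatorname{Im}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{A Short Proof of Uniqueness for the Magnetic Schr\"odinger Operator on a Half Space}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent\textbf{Abstract:} Pohjola proved that the Dirichlet-to-Neumann map of a half space, known between two small open sets, determines the curl of a Lipschitz magnetic potential and a bounded electric potential, both of compact support. We give a short, self-contained proof of this theorem, including the direct problem. It uses one family of complex geometric optics solutions and one lemma on weak limits, which yields first the magnetic field and then the electric potential.

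\section{Introduction}

This paper concerns an inverse problem in $\HS=\{x\in\R^3 \mid x_3<0\}$ for the operator
\[
L_{A,q}=(-i\nabla+A)^2+q=-\Delta-2iA\cdot\nabla-i(\nabla\cdot A)+A\cdot A+q .
\]
The standing hypotheses are
\begin{equation}\label{hyp}
A\in W^{1,\infty}_{comp}(\CHS,\R^3),\qquad q\in L^\infty_{comp}(\CHS,\C),\qquad \Im q\le0 .
\end{equation}
Function spaces on $\CHS$ consist of restrictions from $\R^3$, so the supports may reach the boundary. Fix $k>0$. The direct problem is
\begin{equation}\label{bvp}
(L_{A,q}-k^2)u=F\quad\text{in }\HS,\qquad u|_{\p\HS}=f,
\end{equation}
where $u$ must be \emph{outgoing}: $\p_ru-iku=o(1/r)$ as $r=|x|\to\infty$.

\begin{thm}[\cite{P1}]\label{direct}
Assume \eqref{hyp}. For all $f\in H^{3/2}_{comp}(\p\HS)$ and $F\in L^2_{comp}(\CHS)$, problem \eqref{bvp} has exactly one outgoing solution $u\in H^2_{loc}(\CHS)$. It satisfies $u=O(1/r)$ at infinity.
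\end{thm}

With $F=0$, this solution defines the Dirichlet-to-Neumann map
\[
\Lambda_{A,q}f=(\p_n+iA\cdot n)u|_{\p\HS},\qquad n=(0,0,1).
\]
Because of the gauge identity
\begin{equation}\label{gauge}
e^{-i\psi}L_{A,q}e^{i\psi}=L_{A+\nabla\psi,q},\qquad \psi\in W^{2,\infty}(\HS),
\end{equation}
one seeks to recover $\nabla\times A$ rather than $A$. The result we reprove is the main theorem of Pohjola's thesis.

\begin{thm}[{\cite[Theorem 1.2]{P1}}]\label{main}
Let $(A_1,q_1)$ and $(A_2,q_2)$ satisfy \eqref{hyp} and be supported in an open ball $B\subset\R^3$. Let $\Gamma_1,\Gamma_2$ be open subsets of $\p\HS$, neither of which is contained in $\ov B$. Suppose that
\[
\Lambda_{A_1,q_1}f=\Lambda_{A_2,q_2}f\quad\text{on }\Gamma_1
\]
for every $f\in H^{3/2}_{comp}(\p\HS)$ supported in $\Gamma_2$. Then $\nabla\times A_1=\nabla\times A_2$ and $q_1=q_2$ in $\HS$.
\end{thm}

The sets $\Gamma_1$ and $\Gamma_2$ may be small and disjoint, and there is no restriction on the size of the potentials.

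Uniqueness proofs by complex geometric optics (CGO) solutions go back to Sylvester and Uhlmann \cite{SU}. With full data on a bounded domain, small magnetic potentials were treated by Sun \cite{Sun}, smooth ones by Nakamura, Sun and Uhlmann \cite{NSU}, and bounded ones by Krupchyk and Uhlmann \cite{KU}. Eskin and Ralston \cite{ER} studied the scattering problem, and Dos Santos Ferreira, Kenig, Sj\"ostrand and Uhlmann \cite{DKSU} studied partial data. Recently C\^arstea, Feizmohammadi, Krupchyk and Uhlmann \cite{CFKU} recovered smooth coefficients on a compact manifold from Cauchy data on any one boundary patch, by continuing Green kernels.

For the half space with $A=0$, see Lassas, Cheney and Uhlmann \cite{LCU}. The proof of Theorem \ref{main} in \cite{P1,P2} follows the same plan as the work on the slab by Li and Uhlmann \cite{LU}, Krupchyk, Lassas and Uhlmann \cite{KLU}, and Liu and Yang \cite{LY}. One derives an integral identity, extends it by Runge approximation, and inserts two families of CGO solutions, reflected as in Isakov \cite{I}. In the magnetic case the limit contains an unknown exponential factor. This is removed in \cite{P1} with the Plemelj formula, the argument principle and a holomorphic logarithm, and in \cite{KU,LY} with a separate lemma going back to \cite{ER}.

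The proof below is simpler in three ways.
\begin{enumerate}[(1)]
\item There is no Runge approximation. A cutoff and Green's formula show that a solution of one equation, with zero boundary values, becomes a solution of the other after a compactly supported correction.
\item There is no integral identity for products of solutions, and no second CGO family. A weak limit of the corrections shows that $\zeta\cdot(A_1-A_2)$, and then $q_1-q_2$, has the form $\zeta\cdot\nabla c$ after reflection, with $\zeta$ a null vector and $c$ compactly supported. The exponential factor is handled by Liouville's theorem.
\item The reflected coefficients are never differentiated, so no gauge has to be constructed to make $A\cdot n$ vanish on the boundary. One $L^2$ Carleman estimate, proved in full, serves both the direct and the inverse problem. We need neither Carleman estimates in negative Sobolev spaces nor the unique continuation theorem for variable coefficients.
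\end{enumerate}

Several ingredients are borrowed. The scheme of transferring a CGO solution, bounding the difference by a Carleman estimate and taking a weak limit appears in OpenAI's work \cite{OA} on smooth elasticity with full data. That paper credits the comparison of transport solutions to Eskin \cite{E} and Ceki\'c. Reflection and the choice of $\zeta$ are from \cite{I,KLU,P1}, convexified weights are from \cite{KSU,DKSU}, and we mollify in the spirit of \cite{KS,KU}. Turning a solution into a source by a cutoff is a standard device of scattering theory. What we add is the transfer from two small patches, the observation that the weak limit survives reflection and discontinuous coefficients, and its second use to find $q$.

Theorem \ref{direct} is proved in Section 2 and Theorem \ref{main} in Section 3. The appendix proves the Carleman estimate. Only textbook facts are quoted.

\section{The direct problem}

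\subsection{Reflection and a weighted estimate}

Let $\tilde x=(x_1,x_2,-x_3)$. The words even and odd refer to this reflection. In $\HS$ the operator $L_{A,q}-k^2$ has the form
\begin{equation}\label{L}
L=-\Delta+2W\cdot\nabla+p-k^2,
\end{equation}
with $W=-iA$ and $p=-i(\nabla\cdot A)+A\cdot A+q$. Extend the third component of $W$ to $\R^3$ as an odd function, and its other components and $p$ as even functions. We call the resulting operator \eqref{L} on $\R^3$ the \emph{reflected operator} of $(A,q)$. It commutes with the reflection. The coefficients $W$ and $p$ are bounded and compactly supported, and $W$ may jump across $x_3=0$.

If an $H^2$ function on the lower side vanishes on $x_3=0$, its odd extension is in $H^2$, since the traces of the extension and of its gradient from the two sides agree. Hence solutions of \eqref{bvp} with $f=0$ are exactly the restrictions of odd solutions of $Lu=F$, with $F$ extended as an odd function. The same holds in any ball centered at the origin.

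\begin{prop}\label{carl}
Let $\Omega$ be an open ball, $\alpha\in\R^3$ a unit vector, and $L=-\Delta+V$, where $V$ is a first order differential operator with bounded coefficients. Write $\|u\|_\tau=\|e^{-\tau\alpha\cdot x}u\|_{L^2(\Omega)}$. There is a constant $C$ such that, for all large $\tau$, the inequality
\begin{equation}\label{est}
\tau\|u\|_\tau+\|\nabla u\|_\tau\le C\|Lu\|_\tau
\end{equation}
holds
\begin{enumerate}[(i)]
\item for every $u\in H^2(\Omega)$ with compact support in $\Omega$;
\item for at least one solution $u\in H^2(\Omega)$ of $Lu=g$, whenever $g\in L^2(\Omega)$.
\end{enumerate}
\end{prop}

The proof is in the appendix.

\subsection{Proof of Theorem \ref{direct}}

We use two classical facts about the Helmholtz equation $(-\Delta-k^2)u=0$; see \cite[Chapters 2 and 8]{CK}. First, let $G(x)=e^{ik|x|}/(4\pi|x|)$. Then $g\mapsto G*g$ is continuous from $L^2_{comp}(\R^3)$ to $H^2_{loc}(\R^3)$, and $G*g$ is an outgoing solution of $(-\Delta-k^2)u=g$ of size $O(1/r)$. Second, Rellich's lemma says that a solution of the Helmholtz equation outside a ball vanishes there if $\int_{|x|=R}|u|^2\,dS\to0$ as $R\to\infty$.

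\emph{Uniqueness.} Let $f=0$ and $F=0$, and let $\Sigma_R=\{x\in\HS \mid |x|=R\}$ with $R$ large. Multiply the equation by $\ov u$ and integrate by parts in the half ball. Since $A$ is real,
\[
\Im\int_{\Sigma_R}\ov u\,\p_ru\,dS=\int_{\HS}(\Im q)|u|^2\,dx\le0 .
\]
Now $|\p_ru-iku|^2=|\p_ru|^2+k^2|u|^2-2k\Im(\ov u\,\p_ru)$, so
\[
k^2\int_{\Sigma_R}|u|^2\,dS\le\int_{\Sigma_R}|\p_ru-iku|^2\,dS\to0 .
\]
By Rellich's lemma the odd extension of $u$ has compact support. By Proposition \ref{carl}(i) it is zero.

\emph{Existence.} After subtracting a compactly supported $H^2$ extension of $f$, we may assume that $f=0$. Take a ball centered at the origin that contains the supports of $W$, $p$ and $F$. Let $X$ be the space of odd $L^2$ functions vanishing outside it. For $g\in X$ the function $G*g$ is odd, and
\[
L(G*g)=g+Kg,\qquad Kg:=(2W\cdot\nabla+p)(G*g).
\]
The operator $K:X\to X$ is compact, because $H^2$ embeds compactly in $H^1$ on a ball. If $g+Kg=0$, then $G*g=0$ by uniqueness, and so $g=0$. The Fredholm alternative now gives $g\in X$ with $g+Kg=F$, and $G*g$ is the required solution. \qed

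\section{The inverse problem: Proof of Theorem \ref{main}}

Replacing $\Gamma_j$ by $\Gamma_j\setminus\ov B$, we may assume that both sets are nonempty and disjoint from $\ov B$. Fix open balls $D$ and $\Omega$ centered at the origin, with $\ov B\subset D$ and $\ov D\subset\Omega$. Green's formula leads to the transpose $L_{-A,q}$ of $L_{A,q}$. We therefore let
\[
L_j=-\Delta+2W_j\cdot\nabla+p_j-k^2,\qquad j=1,2,
\]
be the reflected operator of $(-A_j,q_j)$. Thus $W_j=iA_j$ in $\HS$, and $W_j$ and $p_j$ are supported in $D$.

\subsection{Transfer of solutions}

The set $E=\HS\setminus\ov B$ is connected, since from any of its points one can move horizontally away from $B$ to the outside of a large vertical cylinder. If $z\in H^2_{loc}(\CHS)$ solves the Helmholtz equation in $E$, then for either $j$,
\begin{equation}\label{uc}
z=\p_3z=0\ \text{ on }\Gamma_j\quad\Longrightarrow\quad z=0\ \text{ in }E .
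\end{equation}
Indeed, extend $z$ by zero to the upper half of a small ball centered on $\Gamma_j$. The extension solves the Helmholtz equation on a connected open set, so it is real analytic, and it vanishes on an open subset.

The boundary data are used only in the next proposition.

\begin{prop}\label{transfer}
For every odd $u\in H^2(\Omega)$ with $L_1u=0$ there is an odd $w\in H^2(\R^3)$, supported in $\ov D$, such that $L_2(u+w)=0$ in $\Omega$. Equivalently,
\begin{equation}\label{w}
L_2w=(L_1-L_2)u .
\end{equation}
\end{prop}

\begin{proof}
Choose an even $\chi\in C_0^\infty(\Omega)$ with $\chi=1$ on $D$. Put $v_1=\chi u$ and $F=L_1v_1$. Then $v_1$ has compact support, so it is outgoing, and $F=0$ in $D$. By Theorem \ref{direct} there is an odd outgoing solution $v_2$ of $L_2v_2=F$. The function $w=v_2-v_1$ satisfies $L_2w=(L_1-L_2)v_1$, which is \eqref{w}. It remains to show that $w=0$ in $E$; being odd, $w$ is then supported in $\ov D$.

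Let $f\in C_0^\infty(\Gamma_2)$, and let $U_j$ be the outgoing solution of $(L_{A_j,q_j}-k^2)U_j=0$ in $\HS$ with boundary value $f$. By hypothesis $U_1-U_2$ has zero Cauchy data on $\Gamma_1$, so $U_1=U_2$ in $E$ by \eqref{uc}. In $\HS$ we have
\[
U_jF=U_jL_{-A_j,q_j}v_j-v_jL_{A_j,q_j}U_j
=\nabla\cdot(v_j\nabla U_j-U_j\nabla v_j+2iA_jU_jv_j).
\]
Integrate over a half ball of radius $R\to\infty$. The flux through $\Sigma_R$ tends to zero, because $U_j$ and $v_j$ are outgoing and $O(1/r)$. Since $v_j=0$ on $\p\HS$, we get
\[
\int_{\HS}U_jF\,dx=-\int_{\Gamma_2}f\,\p_3v_j\,dS .
\]
The left side does not depend on $j$, as $F=0$ in $\HS\setminus E$. Since $f$ is arbitrary, $\p_3w=0$ on $\Gamma_2$. Also $w=0$ there, and $w$ solves the Helmholtz equation in $E$. Hence $w=0$ in $E$ by \eqref{uc}.
\end{proof}

\subsection{Complex geometric optics solutions}

In this subsection $L$ is any reflected operator \eqref{L}, and $\weak$ denotes weak convergence in $L^2(\Omega)$ as $\tau\to\infty$. Fix
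\begin{equation}\label{zeta}
\zeta=\alpha+i\beta,\qquad \alpha,\beta\in\R^3\text{ orthonormal},\qquad \alpha_3=0,\quad\beta_3\ne0,
\end{equation}
and write $\p_\zeta=\zeta\cdot\nabla$. This is a Cauchy--Riemann operator on each plane parallel to $\alpha$ and $\beta$. Since $\zeta\cdot\zeta=0$,
\begin{equation}\label{conj}
e^{-\tau\zeta\cdot x}Le^{\tau\zeta\cdot x}=L-2\tau T,\qquad T:=\p_\zeta-\zeta\cdot W .
\end{equation}
The Cauchy transform
\begin{equation}\label{Phi}
\Phi(x)=\frac1{2\pi}\int_{\R^2}\frac{\zeta\cdot W(x-s_1\alpha-s_2\beta)}{s_1+is_2}\,ds
\end{equation}
solves $\p_\zeta\Phi=\zeta\cdot W$ in the sense of distributions. It is bounded and tends to zero as $|x|\to\infty$. Indeed, if $W(y)=0$ for $|y|>R$, the integrand is supported in a disc of radius $R$, and $|s|\ge|x|-R$ on its support.

We shall use the product rule
\begin{equation}\label{prod}
\p_\zeta(e^{\Theta}b)=e^\Theta(\p_\zeta b+b\,\p_\zeta\Theta)
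\qquad\text{if }\ \Theta,\p_\zeta\Theta\in L^\infty\ \text{ and }\ b,\p_\zeta b\in L^2_{loc}.
\end{equation}
It follows by mollifying $\Theta$ and using dominated convergence. In particular $Te^\Phi=0$.

\begin{prop}\label{cgo}
For large $\tau$ there are odd solutions $u_\tau\in H^2(\Omega)$ of $Lu_\tau=0$ such that
\[
e^{-\tau\zeta\cdot x}u_\tau\weak e^\Phi,\qquad
\tau^{-1}e^{-\tau\zeta\cdot x}\nabla u_\tau\weak\zeta e^\Phi .
\]
\end{prop}

\begin{proof}
Let $a_\tau$ be the mollification of $e^\Phi$ at scale $\tau^{-1/3}$. Its derivatives of order at most two are $O(\tau^{2/3})$. Mollification commutes with $\p_\zeta$, so $a_\tau\to e^\Phi$ and $Ta_\tau\to Te^\Phi=0$ in $L^2(\Omega)$. By \eqref{conj}, $\|L(e^{\tau\zeta\cdot x}a_\tau)\|_\tau=o(\tau)$. Proposition \ref{carl}(ii) therefore gives a solution $v_\tau=e^{\tau\zeta\cdot x}a_\tau+r_\tau\in H^2(\Omega)$ of $Lv_\tau=0$ with $\|r_\tau\|_\tau+\tau^{-1}\|\nabla r_\tau\|_\tau\to0$. Thus $v_\tau$ has both of the stated limits, even in norm.

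Put $u_\tau(x)=v_\tau(x)-v_\tau(\tilde x)$, which is an odd solution. Since $\alpha_3=0$,
\[
e^{-\tau\zeta\cdot x}v_\tau(\tilde x)=e^{-2i\tau\beta_3x_3}\,\big[e^{-\tau\zeta\cdot\tilde x}v_\tau(\tilde x)\big].
\]
The bracket converges in $L^2(\Omega)$ and $\beta_3\neq0$, so the product tends weakly to zero by the Riemann--Lebesgue lemma. The same holds with $\tau^{-1}\nabla v_\tau$ in place of $v_\tau$. Hence the reflected term changes neither weak limit.
\end{proof}

The next lemma will give both the magnetic field and the electric potential.

\begin{lem}\label{limit}
Let $w_\tau\in H^2(\R^3)$ and $g\in L^2(\R^3)$ be supported in $\ov D$, and suppose that
\[
e^{-\tau\zeta\cdot x}Lw_\tau\weak e^\Phi g .
\]
Then $g=\p_\zeta c$ for some $c\in L^2(\R^3)$ supported in $\ov D$.
\end{lem}

\begin{proof}
Let $\tau\to\infty$ through the integers, and put $b_\tau=-2\tau e^{-\tau\zeta\cdot x}w_\tau$. Weakly convergent sequences are bounded, so Proposition \ref{carl}(i) shows that $b_\tau$ and $\tau^{-1}\nabla b_\tau$ are bounded in $L^2$. Along a subsequence $b_\tau\weak b$, with $b$ supported in $\ov D$. Moreover $\tau^{-1}b_\tau\to0$ weakly in $H^1$, so $\tau^{-1}Lb_\tau\to0$ as a distribution. By \eqref{conj},
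\[
e^{-\tau\zeta\cdot x}Lw_\tau=Tb_\tau-(2\tau)^{-1}Lb_\tau ,
\]
and in the limit $Tb=e^\Phi g$. By \eqref{prod}, $c=e^{-\Phi}b$ satisfies $\p_\zeta c=g$.
\end{proof}

Equations of this type give zeros of the Fourier transform:
\begin{equation}\label{ft}
g=\p_\zeta c,\quad c\in L^2_{comp}(\R^3),\quad \zeta\cdot\xi=0
\quad\Longrightarrow\quad \hat g(\xi)=i(\zeta\cdot\xi)\hat c(\xi)=0 .
\end{equation}
Every $\xi\in\R^3$ off the vertical axis can occur here. Indeed, let
\begin{equation}\label{ab}
\alpha=\frac{(-\xi_2,\xi_1,0)}{(\xi_1^2+\xi_2^2)^{1/2}},\qquad \beta=\frac{\xi\times\alpha}{|\xi|}.
\end{equation}
Then $\beta_3=(\xi_1^2+\xi_2^2)^{1/2}/|\xi|\neq0$, so both vectors $\zeta=\alpha\pm i\beta$ satisfy \eqref{zeta} and $\zeta\cdot\xi=0$.

\subsection{Recovering the magnetic field}

Fix $\zeta$ as in \eqref{zeta}. Let $\Phi_j$ be the function \eqref{Phi} for $L_j$, and put $\Psi=\Phi_1-\Phi_2$, so that
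\begin{equation}\label{Psi}
\p_\zeta\Psi=\zeta\cdot(W_1-W_2).
\end{equation}
Take the solutions $u_\tau$ of Proposition \ref{cgo} for $L_1$, and their corrections $w_\tau$ from Proposition \ref{transfer}. Since $L_1-L_2=2(W_1-W_2)\cdot\nabla+p_1-p_2$, equation \eqref{w} gives
\[
e^{-\tau\zeta\cdot x}L_2\Big(\frac{w_\tau}{2\tau}\Big)\weak\zeta\cdot(W_1-W_2)e^{\Phi_1}=e^{\Phi_2}\,\p_\zeta e^\Psi .
\]
By Lemma \ref{limit}, $\p_\zeta e^\Psi=\p_\zeta c$ with $c$ supported in $\ov D$.

The function $e^\Psi-1-c$ is thus annihilated by $\p_\zeta$, and it tends to zero at infinity. Its mollifications have the same two properties. They vanish by Liouville's theorem, applied on each plane parallel to $\alpha$ and $\beta$. Hence $e^\Psi=1$ almost everywhere outside $D$. As $|\Psi(x)|<2\pi$ for large $|x|$, it follows that $\Psi$ has compact support.

We may now apply \eqref{ft} to \eqref{Psi}. For $\xi$ off the vertical axis and $\alpha,\beta$ as in \eqref{ab}, we obtain
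\[
(\alpha\pm i\beta)\cdot(\widehat W_1-\widehat W_2)(\xi)=0 .
\]
So $(\widehat W_1-\widehat W_2)(\xi)$ is a multiple of $\xi$, and $\xi\times(\widehat W_1-\widehat W_2)(\xi)=0$ for almost every $\xi$. Therefore
\begin{equation}\label{curl}
\nabla\times(W_1-W_2)=0\quad\text{in }\R^3
\end{equation}
in the sense of distributions. In particular $\nabla\times A_1=\nabla\times A_2$ in $\HS$.

\subsection{Determining the electric potential}

By \eqref{curl} and the Poincar\'e lemma, $W_1-W_2=i\nabla\psi$ for a Lipschitz function $\psi$ on $\R^3$. It is constant outside $D$, and we take this constant to be zero. In $\HS$ we have $\nabla\psi=A_1-A_2$. Thus $\psi\in W^{2,\infty}(\HS)$, and \eqref{gauge} gives
\[
L_{-A_1,q_2}\,e^{i\psi}=e^{i\psi}L_{-A_2,q_2}\quad\text{in }\HS .
\]
Let $L'$ be the reflected operator of $(-A_1,q_2)$. Then $L'=L_1-g$, where $g$ is the even extension of $q_1-q_2$, and the function \eqref{Phi} for $L'$ is $\Phi_1$.

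Take $\zeta$, $u_\tau$ and $w_\tau$ as in the previous subsection. Let $u'_\tau\in H^2(\Omega)$ be the odd function equal to $e^{i\psi}(u_\tau+w_\tau)$ in $\Omega\cap\HS$. Then $L'u'_\tau=0$, the difference $u'_\tau-u_\tau$ is supported in $\ov D$, and
\[
e^{-\tau\zeta\cdot x}L'(u'_\tau-u_\tau)=e^{-\tau\zeta\cdot x}g\,u_\tau\weak e^{\Phi_1}g .
\]
Lemma \ref{limit} gives $g=\p_\zeta c$ with $c$ compactly supported. By \eqref{ft} and \eqref{ab}, $\hat g$ vanishes off the vertical axis. Hence $g=0$, that is, $q_1=q_2$. Theorem \ref{main} is proved. \qed

\begin{rem}
The shape of $B$ was used only to see that $E$ is connected. So $\ov B$ may be replaced by any compact set that contains the supports and has connected complement in $\HS$. This covers the version of the theorem stated in \cite{P2}.
\end{rem}

\section{Appendix: Carleman estimate and solvability}

\begin{proof}[Proof of Proposition \ref{carl}]
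Fix an open ball $\Omega'\supset\ov\Omega$. Let $\|\cdot\|$ be the norm of $L^2(\Omega')$, and put $t=\alpha\cdot x$ and $\p_t=\alpha\cdot\nabla$. Let $M\ge1$, to be chosen below, and let $\tau\ge M(1+2\sup_{\Omega'}|t|)$. Each of the four weights $\theta(t)=\pm\tau t\pm Mt^2/2$ then satisfies $\tau/2\le|\theta'|\le2\tau$ on $\Omega'$. Both claims will follow from the inequality
\begin{equation}\label{free}
\sqrt M\,\tau\,\|e^\theta u\|\le\|e^\theta\Delta u\| .
\end{equation}

\emph{Step 1. If $\theta''=M$, then \eqref{free} holds for every $u\in H^2(\Omega')$ with compact support.}
By density we may assume that $v=e^\theta u\in C_0^\infty(\Omega')$. We have $e^\theta\Delta u=Sv+Nv$, where $S=\Delta+(\theta')^2$ is symmetric and $N=-2\theta'\p_t-M$ is antisymmetric. Their commutator is $[S,N]=4M\big((\theta')^2-\p_t^2\big)$. Hence
\[
\|Sv+Nv\|^2=\|Sv\|^2+\|Nv\|^2+([S,N]v,v)\ge4M\|\theta'v\|^2\ge M\tau^2\|v\|^2 .
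\]

\emph{Step 2. If $\theta''=-M$, there is a linear map $J:L^2(\Omega')\to H^2_{loc}(\Omega')$ such that $u=Jg$ satisfies $\Delta u=g$ and \eqref{free}.}
By Step 1 for the weight $-\theta$, the operator $P=e^{-\theta}\Delta e^\theta$ on $C_0^\infty(\Omega')$ has a left inverse $Q$ of norm at most $(\sqrt M\tau)^{-1}$. Extend $Q$ to $L^2(\Omega')$, by continuity on the closure of the range of $P$ and by zero on its orthogonal complement. Then $(Q^*h,Pv)=(h,v)$ for all $h\in L^2(\Omega')$ and $v\in C_0^\infty(\Omega')$, which means that $e^\theta\Delta(e^{-\theta}Q^*h)=h$. Take $Jg=e^{-\theta}Q^*(e^\theta g)$. It lies in $H^2_{loc}(\Omega')$ by interior regularity for the Laplacian.

\emph{Step 3. Lower order terms.}
Let $\theta=-\tau t\pm Mt^2/2$. Suppose that $u\in H^2_{loc}(\Omega')$ satisfies \eqref{free} and that $\Delta u=0$ outside $\Omega$. Fix a real $\chi\in C_0^\infty(\Omega')$ equal to $1$ on $\Omega$, and put $\rho=\chi e^\theta$. Integration by parts gives
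\[
\|\rho\nabla u\|^2\le\|\rho u\|\,\|\rho\Delta u\|+2\|u\nabla\rho\|\,\|\rho\nabla u\| ,
\]
and so $\|\rho\nabla u\|^2\le2\|\rho u\|\,\|\rho\Delta u\|+4\|u\nabla\rho\|^2$. Here $|\nabla\rho|\le C_\chi\tau e^\theta$ and $\tau\ge\sqrt M$. Together with \eqref{free} this yields
\begin{equation}\label{grad}
\tau\|e^\theta u\|_{L^2(\Omega)}+\|e^\theta\nabla u\|_{L^2(\Omega)}
\le\frac{C_0}{\sqrt M}\,\|e^\theta\Delta u\|_{L^2(\Omega)},
\end{equation}
where $C_0$ depends only on $\chi$. Now fix $M$, in terms of $C_0$ and the coefficients of $V$, so large that \eqref{grad} implies
\begin{equation}\label{half}
\|e^\theta Vu\|_{L^2(\Omega)}\le\tfrac12\|e^\theta\Delta u\|_{L^2(\Omega)} .
\end{equation}
Then $\|e^\theta\Delta u\|_{L^2(\Omega)}\le2\|e^\theta Lu\|_{L^2(\Omega)}$. With $M$ fixed, $e^\theta$ is comparable to $e^{-\tau t}$ on $\Omega$, uniformly in $\tau$. Thus \eqref{grad} gives \eqref{est} for every such $u$.

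Claim (i) follows by Step 1, with $\theta=-\tau t+Mt^2/2$. For (ii) take $\theta=-\tau t-Mt^2/2$, and apply $J$ to functions in $L^2(\Omega)$ extended by zero. By \eqref{half}, $VJ$ has norm at most $1/2$ on $L^2(\Omega,e^{2\theta}dx)$, so $LJ=VJ-I$ is invertible there. The function $u=J(VJ-I)^{-1}g$ solves $Lu=g$ in $\Omega$, and it satisfies \eqref{est} by Steps 2 and 3.
\end{proof}

\begin{thebibliography}{99}
\small

\bibitem{CFKU} C. I. C\^arstea, A. Feizmohammadi, K. Krupchyk and G. Uhlmann, \emph{The anisotropic Calder\'on problem and its linearizations from local boundary measurements}, arXiv:2612.32591.

\bibitem{CK} D. Colton and R. Kress, \emph{Inverse Acoustic and Electromagnetic Scattering Theory}, 2nd ed., Springer, 1998.

\bibitem{DKSU} D. Dos Santos Ferreira, C. E. Kenig, J. Sj\"ostrand and G. Uhlmann, \emph{Determining a magnetic Schr\"odinger operator from partial Cauchy data}, Comm. Math. Phys. 271 (2007), 467--488.

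\bibitem{E} G. Eskin, \emph{Global uniqueness in the inverse scattering problem for the Schr\"odinger operator with external Yang--Mills potentials}, Comm. Math. Phys. 222 (2001), 503--531.

\bibitem{ER} G. Eskin and J. Ralston, \emph{Inverse scattering problem for the Schr\"odinger equation with magnetic potential at a fixed energy}, Comm. Math. Phys. 173 (1995), 199--224.

\bibitem{I} V. Isakov, \emph{On uniqueness in the inverse conductivity problem with local data}, Inverse Probl. Imaging 1 (2007), 95--105.

\bibitem{KSU} C. E. Kenig, J. Sj\"ostrand and G. Uhlmann, \emph{The Calder\'on problem with partial data}, Ann. of Math. 165 (2007), 567--591.

\bibitem{KS} K. Knudsen and M. Salo, \emph{Determining nonsmooth first order terms from partial boundary measurements}, Inverse Probl. Imaging 1 (2007), 349--369.

\bibitem{KLU} K. Krupchyk, M. Lassas and G. Uhlmann, \emph{Inverse problems with partial data for a magnetic Schr\"odinger operator in an infinite slab and on a bounded domain}, Comm. Math. Phys. 312 (2012), 87--126.

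\bibitem{KU} K. Krupchyk and G. Uhlmann, \emph{Uniqueness in an inverse boundary problem for a magnetic Schr\"odinger operator with a bounded magnetic potential}, Comm. Math. Phys. 327 (2014), 993--1009.

\bibitem{LCU} M. Lassas, M. Cheney and G. Uhlmann, \emph{Uniqueness for a wave propagation inverse problem in a half-space}, Inverse Problems 14 (1998), 679--684.

\bibitem{LU} X. Li and G. Uhlmann, \emph{Inverse problems with partial data in a slab}, Inverse Probl. Imaging 4 (2010), 449--462.

\bibitem{LY} S. Liu and Y. Yang, \emph{An inverse boundary value problem for the magnetic Schr\"odinger operator with a bounded magnetic potential in a slab}, arXiv:1311.1576.

\bibitem{NSU} G. Nakamura, Z. Sun and G. Uhlmann, \emph{Global identifiability for an inverse problem for the Schr\"odinger equation in a magnetic field}, Math. Ann. 303 (1995), 377--388.

\bibitem{OA} OpenAI, \emph{Global uniqueness for the smooth isotropic elasticity inverse problem}, preprint, 24 September 2026, \texttt{github.com/openai/math}.

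\bibitem{P1} V. Pohjola, \emph{An inverse boundary value problem for the magnetic Schr\"odinger operator on a half space}, Licentiate thesis, University of Helsinki, 2012, arXiv:1209.0982.

\bibitem{P2} V. Pohjola, \emph{An inverse problem for the magnetic Schr\"odinger operator on a half space with partial data}, arXiv:1302.7265.

\bibitem{Sun} Z. Sun, \emph{An inverse boundary value problem for Schr\"odinger operators with vector potentials}, Trans. Amer. Math. Soc. 338 (1993), 953--969.

\bibitem{SU} J. Sylvester and G. Uhlmann, \emph{A global uniqueness theorem for an inverse boundary value problem}, Ann. of Math. 125 (1987), 153--169.

\end{thebibliography}

\end{document}
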